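\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\title[Steady states of noisy active rotators]{Exact Multiplicity of Steady States in the McKean--Vlasov Equation for Active Rotators and Forced Kuramoto Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the McKean--Vlasov equation for the noisy active rotators of Shinomoto and Kuramoto, with identical or Lorentzian frequencies. The same equation describes the periodically forced noisy Kuramoto model and rodlike polymers in a planar linear flow. Its bifurcation diagram has been explored since the 1980s by numerical computation, moment closures and perturbation theory. We determine the number of steady states for all values of the parameters. Up to a critical coupling, the steady state is unique for every positive field strength. Beyond it, there are exactly three steady states between two fold curves, and exactly one outside them. For nonzero mean frequency, the fold curves issue from a unique nondegenerate cusp. The bound depends on the form of the interaction: for identical rotators with phase frustration, the maximal number of steady states is five. The proof writes the self-consistency function as an average against the positive Taylor coefficients of $|I_\nu|^2$, for complex order $\nu$. The count then follows from the sign of a covariance determinant, which we establish by means of discrete orthogonal polynomials.
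\end{abstract}

\maketitle

\section{Introduction}

An excitable unit rests until it is pushed across a threshold, makes a large excursion, and returns to rest. The simplest model of this behavior is the active rotator $\dot\theta=\omega-a\sin\theta$, which is excitable for $a>|\omega|$ and oscillatory for $a<|\omega|$. Shinomoto and Kuramoto~\cite{SK} coupled a large number of such units and subjected them to independent noises:
\[
d\theta_j=\Big(\omega_j-a\sin\theta_j+\frac{\mu}{N}\sum_{l=1}^N\sin(\theta_l-\theta_j)\Big)dt+\sqrt2\,dB_j,\qquad j=1,\dots,N.
\]
Here $\mu>0$ is the coupling, $a>0$ is the field strength, and time is scaled so that the diffusion coefficient is one. If the frequencies have law $G$, the limit $N\to\infty$ is governed by the McKean--Vlasov equation
\begin{equation}\label{MV}
\begin{gathered}
\partial_t\rho_\omega=\partial_\theta^2\rho_\omega-\partial_\theta\Big[\big(\omega-a\sin\theta+\mu\,\Im(Ze^{-i\theta})\big)\rho_\omega\Big],\\
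Z=\int_{\mathbb R}\int_0^{2\pi}e^{i\theta}\rho_\omega(\theta)\,d\theta\,G(d\omega),
\end{gathered}
\end{equation}
for probability densities $\rho_\omega$ on the circle. We take $G$ to be the Lorentzian law with center $k\in\mathbb R$ and half-width $\gamma\ge0$. The case $\gamma=0$ means $G=\delta_k$, which is the original model of identical rotators.

Equation~\eqref{MV} arises in two other settings. It is the periodically forced Kuramoto model~\cite{Sak} with noise, viewed in the frame of the drive. There $k$ is the detuning, and steady states are the states entrained by the drive. For $\gamma=0$, it is also the planar Doi--Hess equation for rodlike polymers in a linear flow~\cite{MM}, and steady states are the flow-aligned states. In all three settings the number of steady states is the first thing one needs to know. It decides where bistability is possible, and it locates the saddle-node curves around which the phase diagram is organized.

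The expected answer goes back to the numerical studies~\cite{SK,SSK}: there are one or three steady states, and the two regions are separated by saddle-node curves that meet at a cusp. Gaussian closures were later used to study this diagram~\cite{KS,Zaks}. In the absence of noise and for Lorentzian frequencies, the Ott--Antonsen ansatz~\cite{OA} reduces the dynamics to a planar system, for which Childs and Strogatz~\cite{CS} computed the saddle-node surface and its cusp. Brownian noise destroys this reduction.

With noise, the rigorous results cover special regimes. For $k=\gamma=0$ the equation is a gradient flow, and the count reduces to classical properties of $I_1/I_0$; see~\cite{CV} for the case $a=0$. Giacomin, Pakdaman, Pellegrin and Poquet~\cite{GPPP} describe the dynamics near the synchronized states for $\mu>2$ and sufficiently small $k$ and $a$. Bertoli, Goddard and Pavliotis~\cite{BGP} prove uniqueness of the steady state for sufficiently strong noise, and they expand the stability threshold for small $a$. For the Doi--Hess equation, weak shear is analyzed in~\cite{ZW}, the stationary problem in a strong flow is studied in~\cite{Zar}, and inertial manifolds are constructed in~\cite{V08}. To our knowledge, the exact number of steady states for general parameters has remained open, even for identical rotators.

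In this paper we settle the question for all $k$, $\gamma$, $\mu$ and $a$. There is a critical coupling $\mu_c(k,\gamma)$ such that the steady state is unique for $\mu\le\mu_c$. For $\mu>\mu_c$ there are exactly three steady states when $a$ lies in an interval $(a_-,a_+)$, and exactly one when $a$ lies outside its closure. For identical rotators we also show that the middle state is unstable, and that a phase lag in the interaction raises the maximal number of steady states to five.

Our starting point is an idea of Vukadinovic~\cite{V}, who used it to prove uniqueness of traveling waves in the unforced Sakaguchi--Kuramoto model. The stationary moments are ratios of Bessel functions of complex order, which display no sign structure. The squared modulus of such a function, however, is a power series with positive coefficients. These coefficients define a probability measure on the integers, and questions of monotonicity become covariance inequalities. In~\cite{V} the decisive one is a determinantal inequality for convex observables~\cite{BHS}.

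We write the self-consistency function of~\eqref{MV} as an average against the same measure, extended to $\gamma>0$. Two further steps are needed. First, counting up to three requires a covariance determinant of the next order, and the relevant observable does not have the corresponding higher convexity. We obtain the sign from the summation-by-parts identities of the weight, in the spirit of the Laguerre--Freud equations for semiclassical orthogonal polynomials~\cite{VA}. Second, to show that there is only one cusp, we compare this sign with the Riccati equation for the Bessel ratio.

\section{The mean-field equation for steady states}

A steady state is a time-independent solution $\{\rho_\omega\}$ of~\eqref{MV}. We introduce the total field and the relative phase,
\[
H=a+\mu Z=re^{i\psi},\qquad \phi=\theta-\psi,
\]
in terms of which the drift is $\omega-r\sin\phi$. Note that $r>0$. Indeed, $H=0$ would make every $\rho_\omega$ uniform, so that $Z=0$ and $a=0$.

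For given $H$, the stationary equation integrates to $\partial_\phi\rho_\omega-(\omega-r\sin\phi)\rho_\omega=\mathrm{const}$. It has exactly one solution that is a probability density, namely
\begin{equation}\label{density}
\rho_\omega\ \propto\ e^{r\cos\phi}\int_0^{2\pi}e^{-r\cos(\phi+\phi')-\omega\phi'}\,d\phi'.
\end{equation}
This is the classical stationary density in a tilted periodic potential~\cite{Risken}, called the exponentially modified von Mises density in~\cite{V}. Its moments $z_n=\int e^{in\phi}\rho_\omega\,d\phi$ satisfy
\begin{equation}\label{rec}
(n-i\omega)z_n=\frac r2(z_{n-1}-z_{n+1}),\quad n\ge1,\qquad z_0=1.
\end{equation}
There is only one rapidly decaying solution of~\eqref{rec}. For if $\zeta_n$ is the difference of two such solutions, then multiplying by $\bar\zeta_n$, summing, and taking real parts gives $\sum n|\zeta_n|^2=0$.

\section{Bessel functions of complex order and the self-consistency condition}

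Throughout the paper,
\[
\nu=\gamma-ik,\qquad g=2\gamma+1,\qquad \kappa=\mu/2,\qquad x=(r/2)^2 .
\]
Primes denote derivatives in $x$, and $\D=x\,d/dx$. With $(\cdot)_n$ the rising factorial, let
\[
f(x)=\sum_{n\ge0}\frac{x^n}{n!\,(\nu+1)_n},\qquad
m(r)=\frac{I_{\nu+1}(r)}{I_\nu(r)}=\frac r2\,\frac{f'(x)}{f(x)} .
\]

\begin{definition}
An observable is a sequence of polynomial growth indexed by $p\in\mathbb Z_{\ge0}$. We use the observables
\[
s=p+\gamma,\qquad y=p+g,\qquad \chi=\frac{\gamma}{p+\gamma},\qquad
b=\frac{p(p+2\gamma)(s^2+k^2)}{s(4s-2)},
\]
with the conventions $\chi(0)=1$ and $b(0)=0$. In particular, $\chi=\mathbf 1_{\{p=0\}}$ when $\gamma=0$.
\end{definition}

For $\gamma=0$, the expansion of $F$ and the formulas for $U$ and $\ell$ in the next lemma are contained in~\cite{V}.

\begin{lemma}\label{series}
We have
\[
F(x):=|f(x)|^2=\sum_{p\ge0}c_px^p,\qquad c_p=\frac{(p+g)_p}{p!\,|(\nu+1)_p|^2}>0,\qquad \frac{c_{p-1}}{c_p}=b(p).
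\]
Let $\E$ be the expectation for the weights $c_px^p/F$. Then $x=\E[b]$ and
\begin{equation}\label{UVl}
U:=r\,\Re m=\E[p],\qquad V:=|m|^2=\E[p/y],\qquad \ell:=k-r\,\Im m=k\,\E[\chi].
\end{equation}
Moreover, with $Y=1-V=\E[g/y]$,
\begin{align}
xU''+(1+\gamma+U)U'&=2+\ell\ell',\label{odeU}\\
xY'+(g+U)Y&=g.\label{odeY}
\end{align}
\end{lemma}

\begin{proof}
The product formula for Bessel functions~\cite[\S5.41]{Watson} can be written as
\[
{}_0F_1(;A;x)\,{}_0F_1(;C;x)=\sum_{p\ge0}\frac{(A+C+p-1)_p}{p!\,(A)_p(C)_p}\,x^p .
\]
The choice $A=\bar C=\nu+1$ gives $c_p$. In particular $f$ has no zeros on $[0,\infty)$. The ratio $c_{p-1}/c_p$ is computed directly, and it gives $\E[b]=x$. The choice $A=\bar C=\nu+2$ gives $x|f'|^2=\sum (p/y)c_px^p$, which is the formula for $V$. Also $U=2x\Re(f'/f)=\D F/F=\E[p]$.

Since $xf''+(\nu+1)f'=f$, the function $W=2xf'/f+\nu=U+\gamma-i\ell$ solves the Riccati equation $2\D W=4x+\nu^2-W^2$. Its real and imaginary parts are
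\[
2\D U=4x+\gamma^2-k^2-(U+\gamma)^2+\ell^2,\qquad \D\ell=\gamma k-(U+\gamma)\ell .
\]
Differentiating the first equation gives~\eqref{odeU}. The second reads $(\D+\gamma)(F\ell)=\gamma kF$. As $\ell=k$ at $x=0$, comparing Taylor coefficients gives $\ell=k\E[\chi]$. Finally, \eqref{odeY} is the identity $(\D+g)(FY)=gF$.
\end{proof}

As $x\to\infty$, the probability of each fixed $p$ tends to zero. Hence $Y\to0$.

\begin{proposition}\label{SC}
For $a>0$, the steady states of~\eqref{MV} are in one-to-one correspondence with the solutions $x>0$ of
\begin{equation}\label{Phi}
\Phi(x):=|\sqrt x-\kappa m|^2=x-\kappa U+\kappa^2V=\frac{a^2}4 .
\end{equation}
\end{proposition}

\begin{proof}
The sequence $I_{n-i\omega}(r)/I_{-i\omega}(r)$ decays rapidly and solves~\eqref{rec}, so it equals $z_n$. (This formula is well known; see, for example, \cite{MSKOP,V}.) By Lemma~\ref{series}, $\nu\mapsto I_{\nu+1}(r)/I_\nu(r)$ is holomorphic on $\Re\nu\ge0$ and bounded there by $1$. The Poisson formula for the half-plane then gives $Z=e^{i\psi}m(r)$. Thus $H=a+\mu Z$ is equivalent to
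\[
e^{i\psi}\big(r-\mu m(r)\big)=a .
\]
This can be solved for $\psi$ if and only if~\eqref{Phi} holds, and then $e^{i\psi}$ is unique.
\end{proof}

\section{Statements of the main results}

\begin{theorem}\label{main}
Let $k\in\mathbb R$ and $\gamma\ge0$. There is a number $\mu_c=\mu_c(k,\gamma)\in[2(1+\gamma),\infty)$, equal to $2(1+\gamma)$ if and only if $k=0$, with the following properties.
\begin{enumerate}
\item[(i)] If $0<\mu\le\mu_c$, then~\eqref{MV} has exactly one steady state for every $a>0$.
\item[(ii)] If $\mu>\mu_c$, there are numbers $0\le a_-<a_+$, real-analytic in $\mu$, such that the number of steady states for $a>0$ is
\[
3\ \text{ if } a\in(a_-,a_+),\qquad 2\ \text{ if } a\in\{a_-,a_+\},\qquad 1\ \text{ otherwise}.
\]
Moreover, $a_->0$ if and only if $k\ne0$.
\item[(iii)] If $k\neq0$, the system $\Phi'=\Phi''=0$ has exactly one solution $(x,\mu)\in(0,\infty)^2$, and this solution has $\mu=\mu_c$. It is a nondegenerate cusp, in the sense that $\Phi'''>0$ and $\partial_\mu\Phi'<0$ there. As $\mu\downarrow\mu_c$, the fold curves $a_\pm$ have a common positive limit, and $a_+-a_-\sim C(\mu-\mu_c)^{3/2}$ with $C>0$.
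\end{enumerate}
\end{theorem}

The planar Doi--Hess equation with Maier--Saupe intensity $\mu$, for a rod angle $\vartheta\in\mathbb R/\pi\mathbb Z$, is
\begin{equation}\label{Doi}
\partial_t\varrho=\partial_\vartheta^2\varrho-\partial_\vartheta\Big[\Big(\Omega-E\sin2\vartheta+2\mu\int_0^\pi\sin2(\vartheta'-\vartheta)\varrho(\vartheta')\,d\vartheta'\Big)\varrho\Big].
\end{equation}
Here $\Omega$ is the rotation rate of the flow and $E>0$ is its effective strain rate. Simple shear of thin rods corresponds to $E=|\Omega|$. Setting $\theta=2\vartheta$ and rescaling time turns~\eqref{Doi} into~\eqref{MV} with $\gamma=0$, $k=\Omega/2$ and $a=E/2$.

\begin{corollary}
Equation~\eqref{Doi} has at most three steady states, for every flow and every intensity. It has three exactly when $\mu>\mu_c(\Omega/2,0)$ and $2a_-<E<2a_+$.
\end{corollary}

The other two theorems concern identical rotators. Let $\mathcal L$ be the linearization of~\eqref{MV} at a steady state, acting on $L^2$ functions of mean zero.

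\begin{theorem}\label{stab}
Let $\gamma=0$.
\begin{enumerate}
\item[(i)] When there are three steady states, $\mathcal L$ has a positive eigenvalue at the one with the intermediate value of $r$.
\item[(ii)] If $2<\mu<\mu_c$, the unique steady state is linearly unstable for small $a$ and linearly stable for large $a$. Zero is never an eigenvalue of $\mathcal L$, and for some $a>0$ there is a pair of nonzero purely imaginary eigenvalues.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{five}
Let $\gamma=0$, and introduce a phase frustration $\alpha$ by replacing $\mu Z$ with $\mu e^{-i\alpha}Z$ in~\eqref{MV}. Then there are at most five steady states for all $k,\alpha\in\mathbb R$ and $\mu,a>0$. There are parameters with $0<\alpha<\pi/2$ for which there are exactly five.
\end{theorem}

\begin{remark}
These results do not describe the time-periodic solutions of~\eqref{MV}, nor do they decide the stability of the two outer steady states for general parameters.
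\end{remark}

\section{The covariance determinant and the shape of the self-consistency function}

\subsection{Orthogonal polynomials and divided differences}

Consider weights $w_p=\tilde w_px^p$, where $\tilde w_p>0$ and $\sum w_p$ is entire in $x$. Write $\avg{\varphi}=\sum_pw_p\varphi(p)$, and let $P_n=p^n-\sigma_np^{n-1}+\dots$ be the monic orthogonal polynomials. Set
\[
h_n=\avg{P_n^2},\qquad \lambda_n=h_n/h_{n-1},\qquad \tau_n=\avg{pP_n^2}/h_n=\sigma_{n+1}-\sigma_n .
\]
The zeros of $P_n$ are positive, and $pP_n=P_{n+1}+\tau_nP_n+\lambda_nP_{n-1}$; see~\cite{Szego}. We write $\varphi[p_0,\dots,p_n]$ for a divided difference, and $\Delta(\mathbf p)=\prod_{i<j}(p_j-p_i)$. The following facts are classical.

\begin{lemma}\label{heine}
For an observable $\varphi$ that does not depend on $x$,
\begin{gather}
\frac{\avg{\varphi P_n}}{h_n}=\frac{\sum_{p_0<\dots<p_n}\varphi[p_0,\dots,p_n]\,\Delta(\mathbf p)^2\prod_iw_{p_i}}{\sum_{p_0<\dots<p_n}\Delta(\mathbf p)^2\prod_iw_{p_i}},\label{avgdd}\\
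\D\,\frac{\avg{\varphi P_n}}{h_n}=\frac{\avg{\varphi P_{n+1}}}{h_n}.\label{toda}
\end{gather}
\end{lemma}

\begin{proof}
The left side of~\eqref{avgdd} is a quotient of two determinants. The denominator is $\det(\avg{p^{i+j}})_{i,j=0}^n$, and the numerator is obtained from it by replacing the last row with $(\avg{\varphi p^j})_j$. Expanding both by the Cauchy--Binet formula gives~\eqref{avgdd}.

Differentiating the orthogonality relations gives $\D P_n=-\lambda_nP_{n-1}$ and $\D h_n=\tau_nh_n$. By the three-term recurrence, $\D\avg{\varphi P_n}=\avg{\varphi P_{n+1}}+\tau_n\avg{\varphi P_n}$, and~\eqref{toda} follows.
\end{proof}

Since $\D U=\Var(p)>0$, we may use $U$ as a coordinate in place of $x$. Dots will denote derivatives in $U$. The next lemma is a form of the covariance inequality of~\cite{BHS} that is used in~\cite{V}.

\begin{lemma}\label{convex}
For $x>0$ we have $\dot V>0$ and $\ddot V<0$. Also $\ell\dot\ell\le0$ and $\ell\ddot\ell\ge0$.
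\end{lemma}

\begin{proof}
Apply Lemma~\ref{heine} with $w_p=c_px^p$. It shows that the first derivative of $\E[\varphi]$ in $U$ is an average of the first divided differences of $\varphi$. It also shows that the second derivative is a positive multiple of an average of the second divided differences. Now $p/y$ is strictly increasing and strictly concave, while $\chi$ is nonnegative, nonincreasing and convex.
\end{proof}

\subsection{Summation by parts}

For the rest of this section we fix
\[
w_p=\frac{c_px^p}{y},\qquad B=yb,\qquad \beta_n=\frac{\avg{BP_n}}{h_n}.
\]
With this choice,
\begin{equation}\label{dict}
F=\avg{y},\qquad FU=\avg{py},\qquad FV=\avg{p},\qquad xF=\avg{B}.
\end{equation}
We also put $t=s+\frac12=p+\frac g2$ and $\varphi^+(p)=\varphi(p+1)$.

\begin{lemma}\label{parts}
We have $x\avg{yP_n^+}=\beta_nh_n$ for all $n$, and
\begin{align}
4x\avg{tP_3^+}&\ge h_3,& 4x\avg{t(t+\tfrac12)P_3^+}&=(\sigma_4+4\gamma+1)h_3,\label{n3}\\
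4x\avg{tP_4^+}&\le0,& 4x\avg{t(t+\tfrac12)P_4^+}&=h_4.\label{n4}
\end{align}
\end{lemma}

\begin{proof}
Since $b(p)c_p=c_{p-1}$ and $b(0)=0$, we have $\avg{B\varphi}=x\avg{y\varphi^+}$ for every observable $\varphi$. This gives the first claim.

Next take $\varphi=\frac{4s-2}{p+2\gamma}\,\xi$ for $p\ge1$. We obtain $\avg{N\xi}=4x\avg{t\xi^+}$, where $N(0)=0$ and $N=py(s^2+k^2)/s$ for $p\ge1$. Because $py=s^2+s-\gamma(\gamma+1)$, we have for all $p\ge0$
\[
N=(s+1)(s^2+k^2)-\gamma(\gamma+1)s-(\gamma+1)k^2\chi .
\]
Thus $N$ is a monic cubic minus a nonnegative multiple of $\chi$. The $n$th divided differences of $(-1)^n\chi$ are nonnegative, so $(-1)^n\avg{\chi P_n}\ge0$ by~\eqref{avgdd}. The choices $\xi=P_3$ and $\xi=P_4$ give the two inequalities.

For the two equalities take $\xi=sP_n$, and use $sN=py(s^2+k^2)=p^4+(4\gamma+1)p^3+\dots$.
\end{proof}

\subsection{Positivity of the determinant}

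The following proposition is the main step of the paper.

\begin{proposition}\label{beta3}
For all $k\in\mathbb R$, $\gamma\ge0$ and $x>0$, we have $\beta_3>0$.
\end{proposition}

\begin{remark}
By~\eqref{avgdd}, $\beta_3$ is an average of third divided differences of $B$. These need not be positive. For $\gamma=0$ one finds $B[1,2,3,4]=\frac14-\frac1{35}(k^2+\frac14)$. So the proposition does not follow from total positivity alone.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{beta3}]
For $p\ge1$, partial fractions give
\begin{equation}\label{pf}
B=\frac{(s+\gamma+1)(s^2-\gamma^2)(s^2+k^2)}{s(4s-2)}=\frac{s^3}4+(\text{quadratic})+\frac{R_0}s-\frac{R_1}{s-\frac12},
\end{equation}
where $R_0=\frac12(\gamma+1)\gamma^2k^2$ and $R_1=\frac12(\gamma+\frac32)(\gamma^2-\frac14)(k^2+\frac14)$.

\emph{Step 1: the case $\gamma>4/3$.} Here~\eqref{pf} also holds at $p=0$. We have $R_1\ge R_0\geq0$, because
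\[
(\gamma+\tfrac32)(\gamma^2-\tfrac14)-(\gamma+1)\gamma^2=\tfrac18(4\gamma^2-2\gamma-3)>0 .
\]
With $s_i=p_i+\gamma$, it follows that
\[
B[p_0,\dots,p_3]=\frac14-\frac{R_0}{\prod s_i}+\frac{R_1}{\prod(s_i-\frac12)}>0,
\]
and~\eqref{avgdd} gives $\beta_3>0$. From now on $0\le\gamma\le4/3$.

\emph{Step 2: the last zero.} By~\eqref{pf}, $B$ is a cubic with leading coefficient $1/4$ plus a sequence $\varepsilon(p)\to0$. Each term of
\[
\varepsilon[p_0,\dots,p_3]=\sum_i\frac{\varepsilon(p_i)}{\prod_{j\ne i}(p_i-p_j)}
\]
tends to zero uniformly as $p_3\to\infty$, since either $p_i\ge p_3/2$ or $p_3-p_i\ge p_3/2$. Hence all but finitely many third divided differences of $B$ are positive. By~\eqref{avgdd}, $\beta_3>0$ for large $x$.

Suppose that the proposition fails, and let $x$ be the largest zero of $\beta_3$. There $\D\beta_3\ge0$, so $\beta_4\ge0$ by~\eqref{toda}. Lemma~\ref{parts} gives
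\begin{equation}\label{zero}
\avg{yP_3^+}=0,\qquad \avg{yP_4^+}\ge0 .
\end{equation}
We derive incompatible upper and lower bounds for $z:=12x/\lambda_3$ at this point.

\emph{Step 3: the upper bound.} Comparing coefficients, we have $P_n^+=P_n+nP_{n-1}+d_nP_{n-2}+\dots$, where
\[
d_3=3+3\sigma_2-2\sigma_3,\qquad d_4=6+4\sigma_3-3\sigma_4 .
\]
Evaluation at $p=-g/2$ and $p=-g$, the zeros of $t$ and $y$, gives
\[
P_1=-A_1y+C_1t,\qquad P_2=t(t+\tfrac12)+A_2y-C_2t,
\]
with
\[
C_1=\tfrac2g(g+\sigma_1)>2,\qquad A_2=\tfrac2gP_2(-\tfrac g2)>0,\qquad C_2=\tfrac2gP_2(-g)-\gamma .
\]
Since $P_2(-g)>g^2+g\sigma_2$, we have $C_2>3\gamma+2+2\sigma_2$. Now \eqref{n3}, \eqref{n4} and~\eqref{zero} yield
\begin{align*}
d_3h_1&=\avg{P_1P_3^+}=C_1\avg{tP_3^+}\ge\frac{h_3}{2x},\\
d_4h_2&=\avg{P_2P_4^+}\ge\frac{h_4}{4x}>0,\\
3h_2&=\avg{P_2P_3^+}\le\frac{h_3}{4x}\,(\sigma_4+4\gamma+1-C_2).
\end{align*}
The first line says that $d_3\ge6\lambda_2/z$. The third gives
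\[
z\le\sigma_4-2\sigma_2+\gamma-1=3+\gamma-\tfrac23d_3-\tfrac13d_4 .
\]
Therefore
\begin{equation}\label{upper}
z+\frac{4\lambda_2}z<3+\gamma .
\end{equation}
From $d_3>0$ and $d_4>0$ we also get
\begin{equation}\label{tau}
\tau_2<\tfrac12(\sigma_2+3),\qquad \tau_3<2+\tfrac13\sigma_3<\tfrac12(\sigma_2+5).
\end{equation}

\emph{Step 4: the lower bound.} Consider the monic cubic $R(p)=p\,P_2(p-1)$. The formula for $b$ gives
\[
(p+1)^2w_{p+1}=4x\,\frac{p+1}{y+1}\cdot\frac{(s+1)(s+\frac12)}{(s+1)^2+k^2}\,w_p<4x\,\frac{p+1}{p+1+g}\,w_p .
\]
The last fraction is concave in $p$, and the probability weights $w_pP_2^2/h_2$ have mean $\tau_2$. By Jensen's inequality,
\[
\avg{R^2}=\sum_{p\ge0}(p+1)^2w_{p+1}P_2(p)^2<4xh_2\,\frac{\tau_2+1}{\tau_2+1+g}.
\]
On the other hand, $R=pP_2-p(2p-1-\sigma_2)$ and $\avg{p^2P_1}=\sigma_2h_1$. Hence $\avg{RP_1}=(\lambda_2+1-\sigma_2)h_1$, and Bessel's inequality gives
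\[
\avg{R^2}\ge h_3+(\sigma_2-1-\lambda_2)^2h_1 .
\]
Combining the two estimates, we find
\begin{equation}\label{lower}
z>3\Big(1+\frac g{\tau_2+1}\Big)\Big(1+\frac{(\sigma_2-1-\lambda_2)^2}{\lambda_2\lambda_3}\Big).
\end{equation}

\emph{Step 5: the contradiction.} By~\eqref{lower}, $z>3$. For $\gamma=0$ this already contradicts~\eqref{upper}.

Let $0<\gamma\le4/3$. From \eqref{upper}, \eqref{tau} and~\eqref{lower},
\[
\gamma>z-3>\frac{6g}{\sigma_2+5}>\frac{12\gamma}{\sigma_2+5},
\]
so $\sigma_2>7$. Since $z>3$, \eqref{upper} also gives $4\lambda_2<z(3+\gamma-z)<3\gamma\le4$, so $\lambda_2<1$. The Cauchy--Schwarz inequality applied to $h_3=\avg{pP_2P_3}$ gives
\[
\lambda_3\le\tau_2\tau_3<\tfrac14(\sigma_2+4)^2 .
\]
Inserting these bounds into~\eqref{lower}, we obtain
\[
z>3\Big(1+\frac{4(\sigma_2-2)^2}{(\sigma_2+4)^2}\Big)>3\Big(1+\frac{100}{121}\Big)>5>3+\gamma .
\]
This contradicts~\eqref{upper}.
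\end{proof}

\begin{lemma}\label{shape}
Let $\kappa>0$. If $\Phi'=\Phi''=0$ at some $x>0$, then $\Phi'''>0$ there. Moreover, $\ddot\Phi$ has at most one zero on $x>0$, and it is negative to the left and positive to the right of that zero.
\end{lemma}

\begin{proof}
For arbitrary real $\eta_1,\eta_2$, let $\Psi=x-\eta_1U+\eta_2V$, and suppose that $\Psi'=\Psi''=0$ at $x_0>0$. By~\eqref{dict},
\[
F\cdot\big(\Psi-\Psi(x_0)\big)=\avg{B-L},\qquad L=\eta_1py-\eta_2p+\Psi(x_0)\,y .
\]
Here $L$ is a polynomial of degree at most two that does not depend on $x$. Applying $\D^j$ shows that $\avg{p^j(B-L)}=0$ at $x_0$ for $j=0,1,2$. Consequently, at $x_0$,
\[
x_0^3F\Psi'''=\avg{p^3(B-L)}=\avg{P_3(B-L)}=\beta_3h_3>0 .
\]
This proves the first claim.

By Lemma~\ref{convex}, the function $\Lambda=-\ddot x/\ddot V$ is well defined. Given $x_0$, choose $\eta_2=\Lambda(x_0)$, and then choose $\eta_1$ so that $\dot\Psi(x_0)=0$. Then $\ddot\Psi(x_0)=0$, so $\dddot x+\Lambda\dddot V>0$ at $x_0$. This says that $\dot\Lambda>0$. The second claim follows from $\ddot\Phi=(-\ddot V)(\Lambda-\kappa^2)$.
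\end{proof}

\section{Uniqueness of the cusp and proofs of the main results}

\subsection{Consequences of the Riccati equation}

Differentiating~\eqref{odeY} gives $xV''+(1+g+U)V'=U'Y$. Together with~\eqref{odeU}, this yields
\begin{equation}\label{odePhi}
x\Phi''+(1+g+U)\Phi'=2(1+\gamma-\kappa)+U-\kappa\ell\ell'+\kappa U'(\kappa Y-1-\gamma).
\end{equation}

\begin{lemma}\label{small}
We have $(1+\gamma)U'\le2Y$. If $\kappa\le1+\gamma$, then $\Phi'>0$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $X=2Y-(1+\gamma)U'$. By \eqref{odeU}, \eqref{odeY} and Lemma~\ref{convex},
\[
xX'+(1+\gamma+U)X=2\gamma V-(1+\gamma)\ell\ell'\ge0 .
\]
Thus $x^{1+\gamma}FX$ is nondecreasing. It vanishes at $x=0$, so $X\ge0$.

Now let $\delta=\kappa/(1+\gamma)\le1$. We have $\kappa U'\le2\delta Y$, and~\eqref{UVl} gives $U\ge2(1+\gamma)V$. Hence the right side of~\eqref{odePhi} is at least
\[
2(1+\gamma)\big[1-\delta+V-\delta Y(1-\delta Y)\big]=2(1+\gamma)\big[(1-\delta Y)^2+(1-\delta)V\big]>0 .
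\]
So $x^{1+g}F\Phi'$ increases strictly from zero.
\end{proof}

\begin{lemma}\label{cusp}
If $\Phi'=\Phi''=0$ at some $x>0$, then $\partial_\kappa\Phi'<0$ there.
\end{lemma}

\begin{proof}
The condition $\Phi'=0$ reads $\kappa^2V'=\kappa U'-1$. Hence
\[
\partial_\kappa\Phi'=2\kappa V'-U'=\frac{\kappa U'-2}{\kappa}.
\]
Differentiating~\eqref{odePhi}, and using the same relation, gives
\begin{equation}\label{third}
x\Phi'''=U'(2-\kappa U')-\kappa(\ell\ell')'+\kappa U''(\kappa Y-1-\gamma)
\end{equation}
at the point in question.

Since $\ddot\Phi=0$, we have $\ddot x=-\kappa^2\ddot V>0$, and therefore $U''<0$. By Lemma~\ref{convex},
\[
(\ell\ell')'=(\ell')^2+\ell\ddot\ell\,(U')^2+\ell\dot\ell\,U''\ge0 .
\]
Suppose that $\kappa U'\ge2$. Then $\kappa Y\ge1+\gamma$ by Lemma~\ref{small}, so all three terms on the right of~\eqref{third} are nonpositive. This contradicts Lemma~\ref{shape}.
\end{proof}

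\subsection{The bifurcation diagram}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{Phi}, $\Phi\ge0$, $\Phi(0)=0$, and $\Phi\to\infty$ as $x\to\infty$. Consider the open set
\[
S=\{\kappa>0:\ \Phi'(x)<0\text{ for some }x>0\}.
\]
If $\kappa\notin S$, the analytic function $\Phi$ is an increasing bijection of $(0,\infty)$. By Proposition~\ref{SC} there is then exactly one steady state for each $a>0$.

Let $\kappa\in S$. By Lemma~\ref{shape}, the set $\{\Phi'<0\}$ is an interval $(x_1,x_2)$. Here $x_1>0$ because $\Phi\ge\Phi(0)$, and $x_2<\infty$ because $\Phi\to\infty$. The same lemma shows that $x_1$ and $x_2$ are simple zeros of $\Phi'$, and that $\Phi'>0$ on $(0,x_1)\cup(x_2,\infty)$. The count in (ii) follows, with
\[
a_+=2\sqrt{\Phi(x_1)},\qquad a_-=2\sqrt{\Phi(x_2)} .
\]
The points $x_1,x_2$ are analytic in $\kappa$ by the implicit function theorem. If $k\ne0$, then $r\Im m=k(1-\E[\chi])\neq0$. So $\Phi>0$ on $x>0$, and $a_->0$.

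It remains to identify $S$. By Lemma~\ref{small}, $S\subset(1+\gamma,\infty)$.

Suppose first that $k=0$. Then $\Phi=x(1-\kappa f'/f)^2$, where $f'/f$ is real, equals $1/(1+\gamma)$ at $x=0$, and tends to zero at infinity. For $\kappa>1+\gamma$, the function $\Phi$ therefore has a positive zero. Hence $S=(1+\gamma,\infty)$ and $a_-\equiv0$.

Now let $k\ne0$. Since $m(r)\to1$ as $r\to\infty$, we have $\Phi(\kappa^2)=o(\kappa^2)$ as $\kappa\to\infty$. On the other hand, $\Phi(1)\sim\kappa^2V(1)$. So $S$ contains all large $\kappa$.

Let $\kappa_*$ be a boundary point of $S$. Take any sequence $\kappa_j\in S$ with $\kappa_j\to\kappa_*$, and points $\hat x_j$ with $\Phi'(\hat x_j;\kappa_j)<0$. Then $\kappa_jU'(\hat x_j)>1$. As $U'\le2Y\to0$ at infinity, we may assume that $\hat x_j\to x_*\in[0,\infty)$. Since $\kappa_*\notin S$, the function $\Phi'(\cdot\,;\kappa_*)$ is nonnegative and vanishes at $x_*$. We have $x_*>0$, because
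\[
\Phi'(0)=\Big|1-\frac{\kappa}{1+\nu}\Big|^2>0 .
\]
Thus $\Phi'=\Phi''=0$ at $(x_*,\kappa_*)$. By Lemma~\ref{cusp}, $\partial_\kappa\Phi'<0$ near this point, which forces $\kappa_j>\kappa_*$ for large $j$.

Consequently no component of $S$ has a finite right endpoint, and $S=(\kappa_c,\infty)$ for some $\kappa_c$. Since $\Phi'(\cdot\,;\kappa_c)$ has a positive zero $x_c$, Lemma~\ref{small} gives $\kappa_c>1+\gamma$. This proves (i) and (ii) with $\mu_c=2\kappa_c$.

For (iii), let $\Phi'=\Phi''=0$ at $(x,\kappa)$. By Lemma~\ref{shape}, $x$ is the strict global minimum point of $\dot\Phi$, so $\kappa\notin S$. By Lemma~\ref{cusp}, $S$ contains a right neighborhood of $\kappa$. Hence $(x,\kappa)=(x_c,\kappa_c)$. The same two lemmas give nondegeneracy, so near the cusp
\[
\Phi'=-q_1(\kappa-\kappa_c)+q_2(x-x_c)^2+O\big(|\kappa-\kappa_c||x-x_c|+|\kappa-\kappa_c|^2+|x-x_c|^3\big)
\]
with $q_1,q_2>0$. Therefore $x_{1,2}-x_c\sim\mp\sqrt{q_1(\kappa-\kappa_c)/q_2}$. Integrating $\Phi'$ from $x_1$ to $x_2$ gives the exponent $3/2$.
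\end{proof}

\subsection{Identical rotators: stability and frustration}

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $\rho$ be the steady state, and let $\mathcal L_0$ be the Fokker--Planck operator with the field $H$ frozen. For real $u$,
\[
\mathcal Lu=\mathcal L_0u+\mu\mathcal BZ(u),\qquad Z(u)=\int e^{i\theta}u\,d\theta,\qquad \mathcal B\zeta=-\partial_\theta\big(\rho\,\Im(\zeta e^{-i\theta})\big).
\]
Since $\mathcal L_0\rho=0$, integration by parts gives
\begin{equation}\label{energy}
\Re\int\bar\xi\,\mathcal L_0(\rho\xi)\,d\theta=-\mathcal E(\xi),\qquad \mathcal E(\xi)=\int|\partial_\theta\xi|^2\rho\,d\theta .
\end{equation}
Hence $\lambda-\mathcal L_0$ is invertible on functions of mean zero for $\lambda\ge0$. Such a $\lambda$ is an eigenvalue of $\mathcal L$ if and only if
\[
J(\lambda):=\det\big(I-\mu Z(\lambda-\mathcal L_0)^{-1}\mathcal B\big)=0,
\]
where the determinant is taken on $\mathbb C\cong\mathbb R^2$.

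We have $J(\lambda)\to1$ as $\lambda\to\infty$. Moreover, $J(0)$ is the Jacobian of the map $re^{i\psi}\mapsto e^{i\psi}(r-\mu m(r))$. Therefore
\[
J(0)=\frac1{2r}\,\partial_r|r-\mu m|^2=\Phi'(x).
\]
At the middle state $\Phi'<0$, so $J$ has a positive zero. This proves (i).

In (ii) we have $k\ne0$, and $\Phi'>0$ everywhere by Theorem~\ref{main}(iii). So zero is never an eigenvalue, and $a\mapsto r$ is a homeomorphism of $[0,\infty)$. At $r=0$, the operator $\mathcal L$ has the unstable eigenvalues $\mu/2-1\pm ik$.

To treat large $r$, note that the integral in~\eqref{density} varies with $\phi$ by a factor of at most $e^{2\pi|k|}$. The factor $e^{r\cos\phi}$ is decreasing in $|\phi|\le\pi$. Estimating $|\xi(\phi)-\xi(0)|^2$ by the Cauchy--Schwarz inequality, we obtain
\[
\Var_\rho(\xi)\le\pi^2e^{2\pi|k|}\,\mathcal E(\xi).
\]
Suppose that $\rho\xi$ is an eigenfunction whose eigenvalue has nonnegative real part. We use~\eqref{energy} and the identity $\Var_\rho(\cos\theta)+\Var_\rho(\sin\theta)=Y$ to get
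\[
\mathcal E(\xi)\le\mu\sqrt{Y\Var_\rho(\xi)\,\mathcal E(\xi)} .
\]
Hence $1\le\mu^2\pi^2e^{2\pi|k|}Y$, which fails for large $r$.

In the variable $\phi$, the operator $\mathcal L$ is $\partial_\phi^2$ plus lower-order terms that depend continuously on $r$. Its eigenvalues in any right half-plane are therefore locally uniformly bounded, and they vary continuously. One of them must reach the imaginary axis at some $r>0$, and it is nonzero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
As in Proposition~\ref{SC}, the steady states correspond to the solutions $x>0$ of $Q(x)=a^2$, where
\[
Q=|r-\mu e^{-i\alpha}m|^2=4x-2\mu\big(U\cos\alpha+(k-\ell)\sin\alpha\big)+\mu^2V .
\]
By Lemma~\ref{series}, $F\cdot(Q-a^2)=\sum q(p)c_px^p$, with
\[
q(p)=\frac{2p(p^2+k^2)}{2p-1}-2\mu\big(p\cos\alpha+k\mathbf 1_{\{p\ge1\}}\sin\alpha\big)+\frac{\mu^2p}{p+1}-a^2 .
\]
For $p\ge1$, the product $(2p-1)(p+1)q(p)$ is a quartic polynomial. So the sequence $q$ has at most five sign changes. By Descartes' rule for power series~\cite[Part V]{PS}, the number of positive zeros is at most the number of sign changes, which proves the upper bound.

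To see that the bound is attained, take
\[
\mu\sin\alpha=\tfrac{10}9k,\qquad \mu\cos\alpha=\tfrac15k,\qquad a=\tfrac15k,\qquad x=\tfrac14Tk^2,
\]
and let $k\to\infty$ with $T$ fixed. Then $c_px^p$ increases to $\binom{2p}p(T/4)^p$. We use $\ell=k/F$ and $4xV=U^2+(k-\ell)^2$.

For $T<1$, write $T=4v^2/(1+v^2)^2$ with $0<v<1$. Then $F\to(1-T)^{-1/2}$, the mean $U$ stays bounded, and $V\to v^2$. For $T\ge1$, monotonicity in $x$ gives $F\to\infty$ and $V\to1$, and hence $U/k\to\sqrt{T-1}$. It follows that
\[
\frac Q{k^2}\longrightarrow
\begin{cases}
v^2\Big[\big(\frac2{1+v^2}-\frac{10}9\big)^2+\frac1{25}\Big],&T<1,\\[4pt]
\big(\sqrt{T-1}-\frac15\big)^2+\frac1{81},&T\ge1 .
\end{cases}
\]
At the five successive points $v^2=\frac14$, $v^2=\frac45$, $T=1$, $T=\frac{26}{25}$ and $T=2$, this limit is alternately larger and smaller than $a^2/k^2=\frac1{25}$, starting with larger. Since $Q(0)=0$, there are five solutions for all large $k$.
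\end{proof}

\end{document}
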